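\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\br}{\mathrm{br}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Full asymptotics for the Gaussian and Weibull PAM]{Full asymptotics for the parabolic Anderson model with Gaussian and Weibull-type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We study the total mass of the parabolic Anderson model on $\Z^d$, $d\ge2$, for independent potentials with upper tails of Weibull type. Its logarithm is a deterministic function of the position and the local eigenvalue of one peak, plus a remainder. We show that the remainder vanishes if $d\ge4$, and that in dimension three it has a phase transition exactly at Gaussian tails. It vanishes for heavier tails and diverges for lighter ones. For a Gaussian potential the outcome depends on the direction of the peak: the remainder is either asymptotically normal, with an explicit variance, or diverges like an explicit power of time. We also find its rate of divergence for lighter tails and in dimension two.}
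\end{quote}
\medskip

{\small {\bf AMS Subject Classification:} Primary 60H25; Secondary 82B44, 60K37.}

\section{Introduction}

Let $\xi=\{\xi(z):z\in\Z^d\}$ be independent and identically distributed real random variables, with probability $\PP$ and expectation $\EE$. The parabolic Anderson model started from a unit mass at the origin is the equation
\[
\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\1_{\{0\}}(z).
\]
Here $\Delta f(z)=\sum_{|y-z|=1}(f(y)-f(z))$ and $|\cdot|$ is the $\ell_1$ norm. G\"artner and Molchanov~\cite{gm} showed that under a mild moment condition there is a unique non-negative solution. Its total mass is
\begin{equation}\label{fk}
U(t)=\sum_{z\in\Z^d}u(t,z)=\mathbb E\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\Big],
\end{equation}
where $(X_s)$ is the random walk with generator $\Delta$ started at the origin. The subject is surveyed in~\cite{k}.

If the tails of $\xi$ are heavy enough, nearly all of the mass sits on one distant peak. This was proved for Pareto potentials in~\cite{klms}, for exponential potentials in~\cite{lm} and for Weibull potentials in~\cite{st,fm}. For double-exponential tails the peak becomes a bounded island~\cite{bks}. To find $U(t)$ one also needs the cost of reaching the peak through the random potential. For Weibull or Gaussian tails, the expansions of $\log U(t)$ known to us leave an error of size $t^{1-o(1)}$.

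Sidorova~\cite{s} recently obtained an expansion with vanishing error for Pareto potentials of index $\alpha\in(d,2d)$. She proved that, for $d\ge2$,
\begin{equation}\label{sid}
U(t)=\exp\Big\{t\xi(Z)-2dt-|Z|\log\xi(Z)+\log N(Z)+\mu\frac{|Z|}{\xi(Z)}+o(1)\Big\}
\end{equation}
in probability. Here $Z$ is the localisation site, $N(z)$ is the number of shortest paths from $0$ to $z$, and $\mu=\EE\xi(0)$. Thus the potential between the origin and the peak averages out. Her proof rests on the fact that $|Z|/\xi(Z)^2\to0$, which suppresses both the longer paths and the effect of path intersections. For a Gaussian potential this ratio is $t^{1+o(1)}$. The aim of this paper is to decide, for such light tails, when the averaging still takes place and what happens when it does not.

We assume throughout that $d\ge2$, that $\EE\xi(0)^4<\infty$, and that
\[
\Phi(x)=-\log\PP(\xi(0)>x)
\]
is continuously differentiable for large $x$, with $\Phi'$ regularly varying of index $\gamma-1$ for some $\gamma>0$. The Gaussian, exponential, gamma and Weibull laws are examples. We write $\sigma^2=\Var\xi(0)$. For large $t$ define $a_t$, $b_t$, $r_t$ and a truncated potential by
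\[
\Phi(a_t)=d\log t,\qquad \Phi(b_t)=0.9\,d\log t,\qquad r_t=\frac{t}{\Phi'(a_t)\log a_t},\qquad \bar\xi=\xi\1_{\{\xi\le b_t\}}.
\]

We first specify the peak. Let $\lambda_t(z)$ be the largest eigenvalue of $\Delta+2d+V$, with zero boundary conditions, in the ball of radius $\log t$ around $z$, where $V(z)=\xi(z)$ and $V=\bar\xi$ elsewhere. Let $Z_t$ be a maximiser of
\[
\Psi_t(z)=\lambda_t(z)-\frac{|z|}{t}\log a_t\qquad\text{over }|z|\le ta_t,
\]
and put $\lambda_t=\lambda_t(Z_t)$. Then $\lambda_t\sim a_t$ in probability, and $Z_t/r_t\Rightarrow X$, where $X$ has density $2^{-d}e^{-|x|}$ (Proposition~\ref{p_events}).

Next we specify the averaged cost of reaching it. For $\lambda>b_t+2d$ and a nearest-neighbour path $y=(y_0,\dots,y_{\ell(y)})$ put
\[
w_\lambda(y)=\prod_{i<\ell(y)}\frac1{\lambda-\bar\xi(y_i)},\qquad g_\lambda(z)=\sum_y w_\lambda(y),\qquad \Gamma_t(\lambda,z)=\EE g_\lambda(z),
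\]
where the sum is over all paths from $0$ that end at their first visit to $z$. The function $\Gamma_t$ is deterministic. We define the \emph{remainder} $\chi_t$ by
\begin{equation}\label{chi}
U(t)=\exp\big\{t\lambda_t-2dt+\log\Gamma_t(\lambda_t,Z_t)+\chi_t\big\},
\end{equation}
with $\chi_t=0$ on the unlikely event $\lambda_t\le b_t+2d$. Lemma~\ref{l_oz} evaluates $\Gamma_t$ and puts~\eqref{chi} in the form of~\eqref{sid}:
\[
U(t)=\exp\big\{t\lambda_t-2dt-|Z_t|\log\lambda_t+\log N(Z_t)+|Z_t|\kappa_t+\chi_t+o(1)\big\}
\]
in probability. Here $\kappa_t=\mu/\lambda_t+O(\lambda_t^{-2})$ is a deterministic function of $t$, $\lambda_t$ and the direction of $Z_t$, given by~\eqref{kappa}.

Our first result gives the regime in which the potential averages out.

\begin{theorem}\label{t1}
Let $d\ge4$, or let $d=3$ and $\Phi(x)=o(x^2)$. Then $\chi_t\to0$ in probability.
\end{theorem}

Our main result concerns the borderline case, which contains the Gaussian potential in three dimensions.

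\begin{theorem}\label{t2}
Let $d=3$ and $\sigma^2\Phi(x)/x^2\to\varrho\in(0,\infty)$. For $x\in\R^3$ put
\[
\Theta(x)=\frac{\varrho}{12\pi}\,\frac{|x|^{3/2}}{|x_1x_2x_3|^{1/2}}.
\]
As $t\to\infty$,
\[
\Big(\frac{Z_t}{r_t},\ \chi_t,\ \frac{\log(1+|\chi_t|)}{\log t}\Big)\Rightarrow\Big(X,\ \chi,\ \Big(1-\frac1{\Theta(X)}\Big)_+\Big)
\]
in $\R^3\times[-\infty,\infty)\times\R$. If $\Theta(X)<1$ then, conditionally on $X$, the variable $\chi$ is normal with mean $\log(1-\Theta(X))$ and variance $-2\log(1-\Theta(X))$. If $\Theta(X)>1$ then $\chi=-\infty$.
\end{theorem}

\begin{remark}
Every Gaussian law has $\varrho=1/2$, so the limit does not depend on its mean or variance. The vector $p=(|X_1|,|X_2|,|X_3|)/|X|$ is uniform on the simplex. The remainder is asymptotically normal if $24\pi\sqrt{p_1p_2p_3}>1$. In the other directions, which have probability about $0.01$,
\[
\chi_t=-t^{\,1-24\pi\sqrt{p_1p_2p_3}+o(1)}.
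\]
\end{remark}

For lighter tails, and in the plane, the averaging fails in every direction.

\begin{theorem}\label{t3}
The following hold with $o(1)$ tending to zero in probability.
\begin{itemize}
\item[(1)] If $d=3$ and $\Phi(x)/x^2\to\infty$, then
\[
\chi_t=-|Z_t|\exp\Big\{-(1+o(1))\frac{4\pi\lambda_t^2}{\sigma^2}\,\frac{|Z_{t,1}Z_{t,2}Z_{t,3}|^{1/2}}{|Z_t|^{3/2}}\Big\}.
\]
\item[(2)] If $d=2$, then $\chi_t=-|Z_t|\,\lambda_t^{-4+o(1)}$.
\end{itemize}
\end{theorem}

\begin{remark}
The theorems cover every $\gamma>0$ and $d\ge2$, provided that $\Phi(x)/x^2$ has a limit in $[0,\infty]$ when $d=3$. Where $\chi_t$ diverges we find its size but not its fluctuations. Polynomial and double-exponential tails lie outside our hypothesis.
\end{remark}

The heuristic reason for the transition is that the journey to the peak is a polymer of length $t^{1+o(1)}$, with $d-1$ transversal dimensions, at inverse temperature $\sigma/\lambda_t$. For $d=3$ two such paths meet about $\log t$ times, and $\lambda_t^2$ is of order $\log t$ precisely for Gaussian tails.

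The proofs borrow several ideas from the theory of polymers. Renewal decompositions for walks in a static potential were used in~\cite{fl,z1,iv} to compare quenched and annealed quantities at fixed weak disorder in $d\ge4$. A strict gap between the two in $d=2,3$ was proved in~\cite{z2}. For \emph{directed} polymers with two transversal dimensions, the log-normal limit is due to Caravenna, Sun and Zygouras~\cite{csz}, and the point-to-point case was treated in~\cite{ga}. We follow the factorisation over scales of Cosco and Donadini~\cite{cd}. The exponents in Theorem~\ref{t3} are those of the directed free energy, found by Lacoin~\cite{la} and by Berger and Lacoin~\cite{bl}; see~\cite{bn} for a sharper recent result. Our test statistic in Section~\ref{s_strong} is modelled on that of~\cite{bl}. These theorems do not apply here, since our paths make $t^{1+o(1)}$ backward steps and revisit sites, and since the energy and the endpoint are chosen by the potential. We therefore prove everything that we need about polymers.

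\section{Notation and proof strategy}

By Karamata's theorem $\Phi(x)\sim x\Phi'(x)/\gamma$. With $d_t=1/\Phi'(a_t)$ this gives
\[
a_t=(\log t)^{1/\gamma+o(1)},\qquad b_t\sim0.9^{1/\gamma}a_t,\qquad d_t=o(a_t),\qquad r_t=\frac{td_t}{\log a_t}=t^{1+o(1)}.
\]
A site is \emph{high} if its potential exceeds $b_t$, which has probability $t^{-0.9d}$. We only use energies $\lambda$ in $I_t=[a_t^-,2a_t]$, where $a_t^-=0.95^{1/\gamma}a_t$. We fix a small $\delta>0$, which is sent to zero at the end. Constants $c,C>0$ may depend on $d$, $\delta$ and the law of $\xi$, and $t$ is always large.

For $\lambda\in I_t$ we have $0<(\lambda-\bar\xi)^{-1}\le C/a_t$. Hence, for all $x$ and $k\ge0$,
\begin{equation}\label{long}
\sum_{y:\,y_0=x,\ \ell(y)\ge k}2^{\ell(y)}w_\lambda(y)\le2(C/a_t)^k.
\end{equation}
A single shortest path gives $\Gamma_t(\lambda,z)\ge(c/a_t)^{|z|}$, and so, for $z\ne0$,
\begin{equation}\label{long2}
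\sum_{y:\,y_0=0,\ \ell(y)>2|z|}2^{\ell(y)}w_\lambda(y)\le e^{-|z|}\Gamma_t(\lambda,z).
\end{equation}

Let $\Sigma_z(\lambda)$ be the sum of $\prod_{0<i<\ell(y)}(\lambda-\bar\xi(y_i))^{-1}$ over all excursions $y$ from $z$ to $z$ that stay within distance $\log t$ of $z$. On $I_t$ we have $0\le\Sigma_z\le C/a_t$ and $0\le-\Sigma_z'\le C/a_t^2$. Removing the restriction on the distance adds at most $t^{-10}$. The Schur complement formula shows that, for $\lambda\in I_t$,
\begin{equation}\label{schur}
\lambda_t(z)-\lambda\quad\text{has the same sign as}\quad\xi(z)+\Sigma_z(\lambda)-\lambda.
\end{equation}

The central object is the normalised weight
\[
W(\lambda,z)=\frac{g_\lambda(z)}{\Gamma_t(\lambda,z)},\qquad W_t=W(\lambda_t,Z_t).
\]
Let $T_\rho(z)$ be the set of sites within distance $\rho$ of the segment from $0$ to $z$. Let $W^\out(\lambda,z)$ be the part of $W(\lambda,z)$ that comes from paths leaving $T_{t^{0.7}}(z)$.

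Define $\hat a_t$ by $\PP(\lambda_t(0)>\hat a_t)=r_t^{-d}$. We shall see that $\hat a_t\sim a_t$. Let
\[
\mathcal W_t=\big\{(\lambda,z):|\lambda-\hat a_t|\le d_t/\delta,\ \ \delta r_t\le|z|\le r_t/\delta,\ \ \min\nolimits_i|z_i|\ge\delta|z|\big\},
\]
and let $\mathcal E_t$ be the event on which the following hold.
\begin{itemize}
\item[(E1)] $(\lambda_t,Z_t)\in\mathcal W_t$.
\item[(E2)] $\max_{|x|\le s}\xi(x)\le\frac32a_s$ for all $s\ge t$, and the high sites in $\{|x|\le2ta_t\}$ are at least $t^{0.7}$ apart.
\item[(E3)] $t\lambda_t(z)-|z|(\log a_t-\sqrt{\log a_t})\le t\Psi_t(Z_t)-\delta td_t$ for all $z\ne Z_t$ with $|z|\le ta_t$.
\item[(E4)] $Z_t$ is the only high site in $T_{t^{0.7}}(Z_t)$, and $W^\out(\lambda_t,Z_t)\le e^{-t^{0.38}}$.
\end{itemize}
The Appendix shows that $\mathcal E_t$ has probability close to one when $\delta$ is small (Proposition~\ref{p_events}). It also shows that the random choice of $(\lambda_t,Z_t)$ does not bias the law of $W$ (Proposition~\ref{p_transfer}).

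In Proposition~\ref{p_red} we reduce $e^{\chi_t}$ to $W_t$. After that we work with deterministic parameters. By reflection we may take $z$ in the positive orthant. We call $(\lambda,z)$ \emph{admissible} if $\lambda\in I_t$ and $z_i\ge\delta|z|$ for all $i$, and we write
\[
n=|z|,\qquad p=z/n,\qquad L(x)=x_1+\dots+x_d,\qquad x^\perp=x-L(x)p.
\]
We call $L(x)$ the \emph{level} of $x$. A step is \emph{forward} or \emph{backward} according to whether it raises or lowers the level. Limits are taken along arbitrary admissible sequences with $t,n\to\infty$, and are therefore uniform. Finally, put
\[
v(x)=\frac{\lambda}{\lambda-\bar\xi(x)},\qquad M_l=\EE v(0)^l,\qquad\beta^2=\frac{M_2}{M_1^2}-1,\qquad\eta(x)=\frac1\beta\Big(\frac{v(x)}{M_1}-1\Big).
\]
Since $0<v\le C$ and $\lambda(v-1)=\bar\xi v\to\xi$ in $L^4$, we have
\[
M_1=1+\mu/\lambda+O(\lambda^{-2}),\qquad \beta^2\sim\sigma^2/\lambda^2,\qquad \EE\eta(x)^4\le C,\qquad|\eta(x)|\le C/\beta.
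\]
The variables $\eta(x)$ are independent, with mean zero and variance one.

In Section~\ref{s_paths} we show that the averaged weights describe a random walk which sums all backward steps exactly. Let $R_n$ be the expected overlap of two copies of this walk. When $\beta^2R_n$ stays below one, second moments determine the law of $W$ (Section~\ref{s_weak}). Beyond this threshold we cut the path into slabs and estimate $\log W$ from both sides (Section~\ref{s_strong}).

\section{Reduction to path weights and path counting}\label{s_paths}

\begin{prop}\label{p_red}
Uniformly on $\mathcal E_t$, as $t\to\infty$,
\[
(1-o(1))W_t-e^{-|Z_t|/2}\le e^{\chi_t}\le(1+o(1))W_t+o(1)\sqrt{W_t}+e^{-|Z_t|/2}.
\]
\end{prop}

\begin{proof}
Write $Z=Z_t$, $n=|Z|$, $\Gamma=\Gamma_t(\lambda_t,Z)$ and $\mathbb B=\{|x|\le ta_t\}$. Call a quantity negligible if it is at most $t^Ce^{-n}e^{t\lambda_t}\Gamma$. By (E1) we have $n=o(td_t)$ and
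\begin{equation}\label{size}
t\lambda_t+\log\Gamma\ge t\Psi_t(Z)-Cn=(1+o(1))ta_t.
\end{equation}
Integrating~\eqref{fk} over the holding times gives $e^{2dt}U(t)=\sum_yU(t,y)$. The sum is over paths from the origin, and $U(t,y)$ is the integral of $\exp\{\sum_is_i\xi(y_i)\}$ over all $s_i\ge0$ with $s_0+\dots+s_{\ell(y)}=t$. For $\lambda>\max_i\xi(y_i)$ this yields
\begin{equation}\label{uty}
U(t,y)\le e^{t\lambda}\frac{t^{\ell(y)}}{\ell(y)!}\qquad\text{and}\qquad U(t,y)\le e^{t\lambda}\prod_{i<\ell(y)}\frac1{\lambda-\xi(y_i)}.
\end{equation}
A path leaving $\mathbb B$ has length $k>ta_t$, and $ta_k\le Ck$ for such $k$. By (E2) and the first bound, these paths contribute at most $\sum_{k>ta_t}(C/a_t)^k\le1$, which is negligible.

\emph{The main term.} Let $U_1$ be the same sum over paths in $\mathbb B$, for the potential equal to $\xi(Z)$ at $Z$ and to $\bar\xi$ elsewhere. This potential is at most $\xi$, so $U_1\le e^{2dt}U(t)$. Let $\lambda'$ be the largest eigenvalue of the corresponding operator in $\mathbb B$, and let $\phi>0$ be its $\ell_2$-normalised eigenfunction. By interlacing all other eigenvalues are at most $b_t+2d$. Thus $U_1$ differs from $e^{t\lambda'}\phi(0)\|\phi\|_1$ by a negligible amount.

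By~\eqref{schur} and its analogue in $\mathbb B$, we have $0\le\lambda'-\lambda_t\le t^{-10}$. The eigenvalue equation shows that $\phi(x)/\phi(Z)$ is the total weight $w_{\lambda'}$ of the paths in $\mathbb B$ from $x$ to their first visit to $Z$. Hence $\phi(Z)\to1$ and $\|\phi\|_1\to1$ by~\eqref{long}. Paths from $0$ of length at most $2n$ stay in $\mathbb B$ and satisfy $w_{\lambda'}=(1+o(1))w_{\lambda_t}$. Longer paths are covered by~\eqref{long2}. So, up to a negligible term,
\[
U_1=(1+o(1))e^{t\lambda_t}\Gamma W_t.
\]

\emph{The other high sites.} It remains to bound the contribution of paths $y$ in $\mathbb B$ that visit a high site other than $Z$. Among the high sites visited by $y$, let $z$ have the largest value of $\lambda_t(\cdot)$. Apply the second bound in~\eqref{uty} with $\lambda=\max\{\lambda_t(z),a_t^-\}+1/t$, which lies in $I_t$ by (E2). By~\eqref{schur} and $\Sigma_x'\le0$, every high site $x$ on $y$ satisfies $\lambda-\xi(x)-\Sigma_x(\lambda)\ge1/t$.

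Erase from $y$ all excursions from a high site to itself that meet no other high site, and call the result $y'$. The geometric series over the excursions erased at one visit gives the factor
\[
\big(\lambda-\xi(x)-\Sigma_x(\lambda)-t^{-10}\big)^{-1}\le2t
\]
in place of the factor $1/\lambda$ in $w_\lambda(y')$. If $x$ is the last site of $y'$, it gives at most $2t\lambda$. So all paths $y$ with given $y'$ contribute at most
\[
e^{t\lambda}(2t\lambda)^{H}w_\lambda(y'),
\]
where $H$ is the number of visits of $y'$ to high sites. By (E2), $H\le1+\ell(y')t^{-0.7}$, and so $(2t\lambda)^H\le t^22^{\ell(y')}$.

If $z\ne Z$, then $\ell(y')\ge|z|$, and~\eqref{long} bounds the sum over $y'$ by $t^3e^{t\lambda}(C/a_t)^{|z|}$. The sum of this over $z$ is negligible by (E3) and~\eqref{size}.

If $z=Z$, cut $y'$ at its first visit to $Z$, and note that $w_\lambda\le w_{\lambda_t}$. Suppose that the first part meets no other high site. Then the second part has length at least $t^{0.7}$, and~\eqref{long} gives a contribution $o(1)e^{t\lambda_t}\Gamma W_t$. Otherwise the first part leaves $T_{t^{0.7}}(Z)$ by (E4). If its length exceeds $2n$, the contribution is negligible by~\eqref{long2}. If not, it visits at most $t^{0.3+o(1)}$ high sites, and the contribution is at most $e^{t\lambda_t}\Gamma\,e^{t^{0.31}}W^\out(\lambda_t,Z)$. Finally,
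\[
W^\out(\lambda_t,Z)\le\min\{W_t,e^{-t^{0.38}}\}\le e^{-t^{0.38}/2}\sqrt{W_t}.\qedhere
\]
\end{proof}

We now fix admissible $(\lambda,z)$ and drop $\lambda$ from the notation. A time $i$ is a \emph{cut time} of a path $y$ if
\[
L(y_{i'})<L(y_i)\le L(y_{i''})\qquad\text{whenever }i'<i\le i''\le\ell(y).
\]
The first inequality is void for $i=0$. For a path from level $0$ to level $n$, a level $s\in[0,n]$ carries a cut time if and only if the path never steps from level $s$ to level $s-1$. We then call $s$ a \emph{cut level}. A \emph{bridge} is a path whose first and last times are cut times. A \emph{piece} is a bridge of positive length with no other cut time.

Cutting a path from $0$ to $z$ at its cut times gives a sequence of pieces, possibly with an initial and a final segment. A path without cut times counts as one segment. The weights of these parts involve disjoint sets of levels, so they are independent. A part with $j$ backward steps gains at most $j+1$ levels, and so has length at most $3j+1$. It has $j=0$ only if it is a single forward step, which we call a \emph{unit piece}.

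For $h\in\R^d$ and a path $y$ with displacement $D$, put
\[
q(y)=\lambda^{L(D)}e^{h\cdot D}\,\EE w(y).
\]
The unit piece in direction $e_i$ has $q(e_i)=M_1e^{h_i}$. For bounded $h$ and a path with $j$ backward steps,
\begin{equation}\label{qb}
\lambda^{L(D)}e^{h\cdot D}w(y)\le C^{\ell(y)}\lambda^{-2j}.
\end{equation}
Hence the parts that start at a given site and have $j\ge1$ backward steps have total $q$-mass at most $(C/\lambda^2)^j$.

Let $f(h)$ be the total $q$-mass of the pieces starting at $0$. On the set $|h-\log p|\le1$, where $\log p=(\log p_i)_i$, this function is smooth and equals $M_1\sum_ie^{h_i}+O(\lambda^{-2})$. From now on, $h$ is a maximiser of $h\cdot p$ on this set under the constraint $f(h)\le1$. For the constraint $\sum_ie^{h_i}\le1$ the unique maximiser is $\log p$. Therefore $h=\log p+o(1)$, $f(h)=1$, and $\nabla f(h)$ is parallel to $p$. Moreover,
\begin{equation}\label{kappa}
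\kappa:=p\cdot(\log p-h)=\log M_1+O(\lambda^{-2})=\mu/\lambda+O(\lambda^{-2}).
\end{equation}

Thus $q$ is a probability law on pieces. Under $\bP$, with expectation $\bE$, we concatenate independent pieces with this law, starting at $0$. Let $D_i$ be their displacements and $S_i=D_1+\dots+D_i$. Then
\begin{equation}\label{mom}
\bE D_1^\perp=0,\qquad\bE\big[e^{\ell(\text{piece})};\ \text{not a unit piece}\big]\le C\lambda^{-2}.
\end{equation}
Put
\[
\nu(x)=\bP(S_i=x\text{ for some }i\ge0),\qquad\tilde\nu(x)=\sum_{i=1}^dq(e_i)\nu(x-e_i)\le\nu(x).
\]
If $g^\br(x)$ is the total weight of the bridges from $0$ to $x$, then
\begin{equation}\label{gbr}
\EE g^\br(x)=\lambda^{-L(x)}e^{-h\cdot x}\nu(x).
\end{equation}
Let
\[
\varphi_p(x)=(2\pi)^{-\frac{d-1}2}(p_1\cdots p_d)^{-\frac12}\exp\Big\{-\sum_i\frac{x_i^2}{2p_i}\Big\},\qquad\text{and for $d=3$ let}\quad\theta_p=\frac1{4\pi\sqrt{p_1p_2p_3}}.
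\]

\begin{lemma}\label{l_llt}
We have $\nu(x)\le C(1+L(x))^{-(d-1)/2}$ whenever $L(x)\ge0$. As $t,s\to\infty$, uniformly in $x$ with $L(x)=s$,
\begin{equation}\label{llt}
s^{(d-1)/2}\nu(x)=\varphi_p(x^\perp/\sqrt s)+o(1).
\end{equation}
If $d=3$, then $s\sum_{L(x)=s}\nu(x)^2=\theta_p+o(1)$, and the sites with $|x^\perp|>K\sqrt s$ contribute at most $C/K^2$ to this expression. The same statements hold for $\tilde\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ record which pieces are unit pieces, together with all the other pieces. Given $\mathcal T$, the unit pieces are independent steps with probabilities $p'=p+o(1)$. Let $\tau\le s$ be the first index with $L(S_\tau)\ge s$, and let $A$ be the number of unit pieces among the first $\tau$. Both are $\mathcal T$-measurable.

By~\eqref{mom}, $\bP(L(S_\tau)\ne s)\le\bE[L(D_1)-1]=o(1)$. Also, $s-A$ is at most the total level gain of the non-unit pieces among the first $s$. Hence $A/s\to1$ in probability, and $\bP(A<s/2)\le e^{-s/4}$. The vectors $\bE[D_i^\perp\mid\mathcal T]$ are independent and centred, with second moment $o(1)$. By Wald's identity, $\bE[S_\tau^\perp\mid\mathcal T]$ has second moment $o(s)$.

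Given $\mathcal T$, the vector $S_\tau$ is a shifted multinomial vector with parameters $A$ and $p'$. Averaging the local limit theorem for the multinomial law over $\mathcal T$ gives the upper bound and~\eqref{llt}.

Wald's identity also gives $\sum_{L(x)=s}\nu(x)|x^\perp|^2\le Cs$. With the upper bound, this proves the statement about $|x^\perp|>K\sqrt s$. The remaining sites give a Riemann sum for $\int\varphi_p^2=\varphi_p(0)/2=\theta_p$. The statements for $\tilde\nu$ follow since $\sum_iq(e_i)\to1$.
\end{proof}

Put $\omega_s=\sum_{L(x)=s}\nu(x)^2$ and $R_n=\sum_{s=0}^n\omega_s$. Since $\sum_{L(x)=s}\nu(x)\le1$, Lemma~\ref{l_llt} gives
\begin{equation}\label{rn}
R_n\le C\sqrt n\quad(d=2),\qquad R_n\sim\theta_p\log n\quad(d=3),\qquad R_n\le C\quad(d\ge4).
\end{equation}

\begin{lemma}\label{l_oz}
We have
\[
\Gamma_t(\lambda,z)\sim\EE g^\br(z)\sim\lambda^{-n}N(z)e^{n\kappa}.
\]
For $\sqrt n\log n\le\rho\le n$, the paths that leave $T_\rho(z)$ contribute at most a fraction $e^{-c\rho^2/n}$ of $\Gamma_t(\lambda,z)$.
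\end{lemma}

\begin{proof}
By~\eqref{llt} and Stirling's formula,
\[
\nu(z)\sim n^{-(d-1)/2}\varphi_p(0)\sim N(z)e^{z\cdot\log p}.
\]
With~\eqref{gbr} this gives the second equivalence.

Next consider the paths that are not bridges. Those without cut times have more than $n$ backward steps, so their $q$-mass is at most $(C/\lambda^2)^n$. Those with initial and final segments $y,y'$, not both empty, have $q$-mass at most $q(y)q(y')\nu(z-D-D')$, where $D,D'$ are the displacements. By Lemma~\ref{l_llt},
\[
\nu(z-D-D')\le C\nu(z)\big[(1+L(D))(1+L(D'))\big]^{(d-1)/2}.
\]
By~\eqref{qb}, the sum over $y,y'$ is at most $C\lambda^{-2}\nu(z)$. This proves the first equivalence.

A path from $0$ to $z$ has at most $n$ pieces. If it leaves $T_\rho(z)$, then either one of its parts is longer than $\rho/8$, or its pieces satisfy $\max_{i\le n}|S_i^\perp|>\rho/4$. By~\eqref{qb}, \eqref{mom} and Bernstein's inequality, the $q$-mass of such paths is at most $Cn(e^{-c\rho}+e^{-c\rho^2/n})$. Dividing by $\nu(z)$ and using $\rho^2/n\ge\log^2n$ completes the proof.
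\end{proof}

\section{Weak disorder}\label{s_weak}

Let $\bE_z$ denote expectation over the path, conditioned on $S_i=z$ for some $i$ and stopped there. Put $\hat w(y)=w(y)/\EE w(y)$. Let $\hat w^\circ(y)$ be the product of $1+\beta\eta(x)$ over the starting points $x$ of the unit pieces of $y$. Define
\[
W^\br=\frac{g^\br(z)}{\EE g^\br(z)}=\bE_z\hat w(y),\qquad W^\circ=\bE_z\hat w^\circ(y).
\]
By Lemma~\ref{l_oz}, $\EE|W-W^\br|\to0$. The variable $W^\circ$ is a multilinear polynomial,
\begin{equation}\label{chaos}
W^\circ=\sum_Ac_A\prod_{x\in A}\eta(x),\qquad c_A=\beta^k\,\frac{\nu(x_1)\tilde\nu(x_2-x_1)\cdots\tilde\nu(x_k-x_{k-1})\tilde\nu(z-x_k)}{\nu(z)}.
\end{equation}
Here $A=\{x_1,\dots,x_k\}$ with $0\le L(x_1)<\dots<L(x_k)<n$, and $c_\emptyset=1$. The next lemma shows that the potential on the non-unit pieces averages out, up to the critical value of $\beta^2R_n$.

\begin{lemma}\label{l_two}
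If $\limsup\beta^2R_n<1$, then $\EE(W^\br-W^\circ)^2\to0$. Moreover, for all $k$,
\[
\sum_{|A|=k}c_A^2\le C(k+1)^d\big[(1+C\lambda^{-2})\beta^2R_n\big]^k.
\]
\end{lemma}

\begin{proof}
Let $y,y'$ be bridges from $0$ to $z$, and let $l(x),l'(x)$ count their visits to $x$ before the last time. Then
\[
\EE\,\hat w(y)\hat w(y')=\prod_x\frac{M_{l(x)+l'(x)}}{M_{l(x)}M_{l'(x)}},
\]
and each factor is at least one. Cut the pair at its common cut levels into \emph{blocks}, and write the product as $\prod_{\text{blocks}}(1+\psi)$. The number $\psi\ge0$ depends on the shape $B$ of the block and on the relative position $x$ of its two starting points.

Call a block \emph{simple} if it consists of two unit pieces. Then $\psi=\beta^2\1_{\{x=0\}}$. Any other block has $j\ge1$ backward steps in total. Its level gain $L(B)$ is at most $j+1$, and its total length is at most $4j+2$. Since $\Var(v^l)\le C^l\beta^2$ and $M_l\ge2^{-l}$, we have $\Var\hat w(y)\le C^{\ell(y)}\beta^2$ for any path $y$. So $\psi\le C^j\beta^2$ by the Cauchy--Schwarz inequality, and $\psi\ne0$ for at most $(4j+2)^2$ values of $x$. Writing $q(B)$ for the product of the two $q$-weights, we obtain from~\eqref{qb} that
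\begin{equation}\label{blocks}
\sum_{B\text{ simple}}\sum_xq(B)\psi(B,x)\le\beta^2,\qquad\sum_{B\text{ not simple}}\sum_xL(B)^{d-1}q(B)\psi(B,x)\le C\lambda^{-2}\beta^2.
\end{equation}

Expand the product over blocks, so that $\EE(W^\br)^2=\sum_k\Xi_k$, where $\Xi_k$ collects the terms with $k$ marked blocks $B_1,\dots,B_k$. The marked blocks leave $k+1$ gaps. In each gap the two paths are arbitrary bridges with a common level gain $s\ge0$. If their displacements are $x$ and $x'$, the gap has weight $\nu(x)\nu(x')$. The whole sum is divided by $\nu(z)^2$.

The largest gap satisfies $n\le(k+1)(1+s)\prod_iL(B_i)$. By Lemma~\ref{l_llt}, its weight divided by $\nu(z)^2$ is at most
\[
C(k+1)^{d-1}\prod_iL(B_i)^{d-1}.
\]
Having used this bound, we pair each marked block with the adjacent gap on the side away from the largest gap. We then sum over these pairs one at a time, starting next to the largest gap. By the Cauchy--Schwarz inequality, $\sum_{L(x)=s}\nu(x)\nu(x+x_0)\le\omega_s$ for every $x_0$ of level zero. So each pair gives at most $R_n$ times the quantities in~\eqref{blocks}. There are $k+1$ choices for the largest gap, and hence
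\[
\Xi_k\le C(k+1)^d\big[(1+C\lambda^{-2})\beta^2R_n\big]^k.
\]
The terms with at least one non-simple marked block obey the same bound with an extra factor $Ck\lambda^{-2}$.

Finally, $\EE\,\hat w^\circ(y)\hat w^\circ(y')$ is the product of $1+\psi$ over the simple blocks, and $\EE\,\hat w(y)\hat w^\circ(y')$ is at least as large. Therefore $\sum_{|A|=k}c_A^2\le\Xi_k$, and
\[
\EE(W^\br-W^\circ)^2\le\EE(W^\br)^2-\EE(W^\circ)^2.
\]
The right-hand side is the sum of the terms with a non-simple marked block, which is $O(\lambda^{-2})$.
\end{proof}

\begin{prop}\label{p_weak}
The following hold for both $W$ and $W^\br$.
\begin{itemize}
\item[(1)] If $\beta^2R_n\to0$, then $W\to1$ in probability.
\item[(2)] If $d=3$ and $\beta^2R_n\to\Theta\in(0,1)$, then $\log W$ converges in law to a normal variable with mean $\log(1-\Theta)$ and variance $-2\log(1-\Theta)$.
\end{itemize}
\end{prop}

\begin{proof}
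By Lemma~\ref{l_two} it suffices to treat $W^\circ$, and (1) follows at once. For (2) we approximate $W^\circ$ by a product of independent factors.

\emph{Step 1: the factors.} Fix an integer $J$, and let $n_j=(n/3)^{j/J}$ for $0\le j\le J$. For $1\le j\le J$, the $j$th \emph{initial window} consists of the sites with $n_{j-1}<L(x)\le n_j$. The $j$th \emph{final window} consists of those with $n_{j-1}<n-L(x)\le n_j$. Define
\[
\zeta_j=\sum_A\beta^k\nu(x_1)\prod_{i=2}^k\tilde\nu(x_i-x_{i-1})\prod_{x\in A}\eta(x),
\]
where $A$ runs over the non-empty sets as in~\eqref{chaos} that lie in the $j$th initial window. Define $\zeta_{J+j}$ in the same way from the $j$th final window, with $\tilde\nu(z-x_k)$ in place of $\nu(x_1)$. The variables $\zeta_1,\dots,\zeta_{2J}$ are independent and centred.

The part of $\zeta_j$ of degree $k$ has variance at most
\begin{equation}\label{degk}
\Big(\beta^2\sum_{n_{j-1}<s\le n_j}\omega_s\Big)\Big(\beta^2\sum_{s\le n_j}\omega_s\Big)^{k-1},
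\end{equation}
which tends to $(\Theta/J)(j\Theta/J)^{k-1}$ by Lemma~\ref{l_llt}. Restricting all level increments to be at most $n_j/k$ gives a lower bound with the same limit. The same holds for $\zeta_{J+j}$. Hence
\begin{equation}\label{varz}
\lim\EE\zeta_j^2=\lim\EE\zeta_{J+j}^2=\frac{\Theta/J}{1-j\Theta/J}.
\end{equation}
Let $\Pi=\prod_{j=1}^{2J}(1+\zeta_j)$. The product of the second moments telescopes, so $\EE\Pi^2\to(1-\Theta)^{-2}$.

\emph{Step 2: $\EE(W^\circ-\Pi)^2\to0$.} Let $\tilde c_A\ge0$ be the coefficients of $\Pi$. Fix $k$. For $|A|=k$, let $f_0,\dots,f_k$ be the increments of the sequence $0,x_1,\dots,x_k,z$, and let $i^*$ be the index of one with the largest level. Then $A$ is determined by $i^*$ and the other $k$ increments. Lemma~\ref{l_llt} gives
\begin{equation}\label{dom}
c_A^2\le C(k+1)^2\beta^{2k}\prod_{i\ne i^*}\nu(f_i)^2.
\end{equation}
For each $i^*$, the measure $\beta^{2k}\prod_{i\ne i^*}\nu(f_i)^2$ on increments of level at most $n$ has total mass tending to $\Theta^k$. After normalisation the increments are independent. By Lemma~\ref{l_llt}, the exponents $\log(1+L(f_i))/\log n$ are asymptotically uniform on $[0,1]$, and the variables $|f_i^\perp|/\sqrt{1+L(f_i)}$ are tight.

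Call $A$ \emph{good} if, for $i\ne i^*$, the exponents are at least $\e$ away from each other and from all multiples of $1/J$, and $|f_i^\perp|\le K\sqrt{L(f_i)}$. The remaining choices of increments have an arbitrarily small fraction of the mass when $\e$ is small and $K$ is large.

Let $A$ be good. Then $L(f_{i^*})\sim n$ and $f_{i^*}^\perp=o(\sqrt n)$, so the factor of $c_A$ belonging to $f_{i^*}$ is asymptotic to $\nu(z)$. By~\eqref{llt}, the bound~\eqref{dom} becomes an asymptotic equality once the factor $C(k+1)^2$ is removed. The points before the increment $f_{i^*}$ lie in initial windows. The level of each is asymptotic to the largest level of the increments preceding it. So if two consecutive ones, $x_i$ and $x_{i+1}=x_i+f_i$, lie in different windows, then
\[
L(x_i)=o(L(f_i))\qquad\text{and}\qquad x_i^\perp=o\big(\sqrt{L(f_i)}\big).
\]
By~\eqref{llt} this gives $\tilde\nu(f_i)\sim\nu(x_{i+1})$. The same argument applies to the final windows. These are the only factors in which $c_A$ and $\tilde c_A$ differ, so $c_A\sim\tilde c_A$ uniformly over good $A$.

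Letting $\e\downarrow0$ and $K\to\infty$, and using~\eqref{dom} for the sets that are not good, we obtain
\[
\sum_{|A|=k}c_A^2\to(k+1)\Theta^k,\qquad\liminf\sum_{|A|=k}c_A\tilde c_A\ge(k+1)\Theta^k.
\]
Lemma~\ref{l_two} allows us to sum over $k$. Thus $\EE(W^\circ)^2\to(1-\Theta)^{-2}$ and $\liminf\EE[W^\circ\Pi]\ge(1-\Theta)^{-2}$. With Step~1, this proves the claim.

\emph{Step 3: the limit law.} Let $J\to\infty$ so slowly that Step~2, the limits~\eqref{varz} and the bounds below remain valid. Then
\[
\sum_{j=1}^{2J}\EE\zeta_j^2\to s^2:=2\int_0^1\frac{\Theta\,dx}{1-\Theta x}=-2\log(1-\Theta).
\]
Fix $\Theta_1\in(\Theta,1)$ and write $\zeta_j=\zeta_j'+\zeta_j''$, where $\zeta_j'$ is the part of degree at most $K$. By~\eqref{degk}, $\EE\zeta_j^2\le C/J$ and $\EE(\zeta_j'')^2\le C\Theta_1^K/J$.

We use hypercontractivity~\cite[Section~3.2]{moo} in the following form. A multilinear polynomial of degree at most $K$, in independent centred variables with unit variance and uniformly bounded fourth moments, has $L^4$ norm at most $C_K$ times its $L^2$ norm. By the Cauchy--Schwarz and Chebyshev inequalities,
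\[
\sum_j\EE\big[\zeta_j^2;\,|\zeta_j|>\e\big]\le C\Theta_1^K+C_K\e^{-1}J^{-1/2}.
\]
Since $K$ is arbitrary, the Lindeberg condition holds. Hence $\sum_j\zeta_j$ converges to a centred normal variable with variance $s^2$, while $\sum_j\zeta_j^2\to s^2$ and $\max_j|\zeta_j|\to0$ in probability. Expanding $\log(1+\zeta_j)$ to second order completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
On $\mathcal W_t$ we have $\log n\sim\log t$ and $\Phi(\lambda)\sim d\log t$. If $d=3$, then~\eqref{rn} gives
\begin{equation}\label{crit}
\beta^2R_n\sim\frac{\theta_p}3\,\frac{\sigma^2\Phi(\lambda)}{\lambda^2}.
\end{equation}
If $d\ge4$, then $\beta^2R_n\le C\beta^2$. So $\beta^2R_n\to0$ under either hypothesis. By Propositions~\ref{p_weak}(1), \ref{p_events} and~\ref{p_transfer}(2), $W_t\to1$ in probability. Proposition~\ref{p_red} now gives $\chi_t\to0$.
\end{proof}

\section{Strong disorder}\label{s_strong}

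In this section $d\in\{2,3\}$. Define the correlation length
\[
n_c=\lambda^4\quad(d=2),\qquad n_c=\exp\Big\{\frac{\lambda^2}{\sigma^2\theta_p}\Big\}\quad(d=3).
\]
We assume that $n\ge n_c^{1+\e_0}$ for some fixed $\e_0>0$, and we take $0<\e<\min\{1,\e_0\}/3$. The following two propositions show that each stretch of $n_c^{1+o(1)}$ levels lowers $\log W$ by about one.

\begin{prop}\label{p_low}
With probability tending to one, $\log W\ge-n/n_c^{1-2\e}$.
\end{prop}

\begin{proof}
Let $m=n_c^{1-\e}$, $\rho=\sqrt m\log m$ and $k=2\lceil n/m\rceil$. Consider the pairs $(i,j)$ with $i+j$ even and $|j|\le\min\{i,k-i\}$. For each of them choose a site $x_{i,j}$ of level $\lfloor in/k\rfloor$ within bounded distance of $iz/k+j\rho(e_1-e_2)$, with $x_{0,0}=0$ and $x_{k,0}=z$. Join $(i,j)$ to $(i+1,j\pm1)$ by oriented edges.

The displacement $x$ along an edge satisfies $m/4\le L(x)\le m$ and $|x^\perp|\le3\rho$. Call the edge \emph{open} if the bridges between its endpoints that stay within distance $\rho$ of the segment joining them have total weight at least $m^{-1}\EE g^\br(x)$. The direction of $x$ is $p+o(1)$. By~\eqref{rn}, the quantity $\beta^2R_{L(x)}$ tends to $0$ if $d=2$ and to $1-\e$ if $d=3$. So Proposition~\ref{p_weak} and Lemma~\ref{l_oz}, applied to $x$, show that each edge is open with probability $1-o(1)$. The state of an edge is independent of the states of all edges beyond a bounded distance in the $(i,j)$ plane.

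Suppose that there is no open path from $(0,0)$ to $(k,0)$. Then the boundary of the open cluster of $(0,0)$ contains a dual path from the upper to the lower side of the diamond. Each of its downward steps crosses a closed edge, and at least half of its steps are downward. A crossing of length $l$ lies within distance $Cl$ of $(0,0)$ or $(k,0)$, so there are at most $Cl3^l$ such crossings. Hence this event has probability at most $\sum_{l\ge1}C^l\,o(1)^{cl}\to0$.

Each edge displacement $x$ is a sum of $\lceil\log^2m\rceil$ vectors $x'$ with $L(x')\ge cm/\log^2m$ and $|x'^\perp|\le C\sqrt{L(x')}$. Since $\nu$ is supermultiplicative, \eqref{llt} gives $\nu(x)\ge e^{-C\log^3m}$. Concatenating bridges along an open path and using~\eqref{gbr}, we find
\[
\lambda^ne^{h\cdot z}g(z)\ge e^{-Ck\log^3m}.
\]
As $\lambda^ne^{h\cdot z}\Gamma_t(\lambda,z)\le2$, this proves the proposition.
\end{proof}

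For the upper bound we use the \emph{planted law} $\tilde\PP$. Under it, we first sample an infinite path from $\bP$. Given the path, the sites are independent, and the law of a site visited $l$ times is tilted by $v^l/M_l$. The conditional mean of $\eta(x)$ is then $0$ if $l=0$, equal to $\beta$ if $l=1$, and non-negative for every $l$.

Let $m=\lceil n_c^{1+2\e}\rceil$. The $i$th \emph{slab} consists of the levels in $[im,(i+1)m)$. Let $\tau_i$ be the first index with $L(S_{\tau_i})\ge im$. Put
\[
o_i=L(S_{\tau_i})-im,\qquad u_i=\lfloor S_{\tau_i}^\perp/\sqrt m\rfloor\in\Z^d,
\]
with the integer part taken in each coordinate. Let $\mathcal F_i$ be generated by the first $\tau_i$ pieces and by the potential below level $im$. The next lemma says that the planted path can be detected in a slab.

\begin{lemma}\label{l_test}
There are events $A_{i,u}$, for $i\ge0$ and $u\in\Z^d$, depending only on the potential in the $i$th slab, such that uniformly
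\[
\PP(A_{i,u})\to0,\qquad\tilde\PP(A_{i,u_i}\mid\mathcal F_i)\to1\quad\text{on }\{o_i\le m/4\}.
\]
\end{lemma}

\begin{proof}
Let $d=3$ first. Put $m'=\lceil n_c^{1+\e}\rceil$ and $J=\lceil(\log\log m)^2\rceil$. Note that $\log m$ is of order $\beta^{-2}$, and that $(\log m)^{CJ}=m^{o(1)}$. Define
\[
F(x)=\tilde\nu(x)\1\big\{1\le L(x)\le m',\ |x^\perp|\le\sqrt{L(x)}\log m\big\},\qquad R_*=\sum_xF(x)^2.
\]
By Lemma~\ref{l_llt}, $F(x)\le C/L(x)$ and $\beta^2R_*\to1+\e$. Let
\[
\mathcal B=\big\{x:m/4\le L(x)-im\le0.9m,\ |x^\perp-u\sqrt m|\le\sqrt m\log m\big\},
\]
and put
\[
Y=\sum_{x_0\in\mathcal B}\ \sum_{x_1,\dots,x_J}\ \prod_{j=1}^JF(x_j-x_{j-1})\prod_{j=0}^J\eta(x_j),\qquad\Lambda=\tfrac18\beta^{J+1}mR_*^J.
\]
We take $A_{i,u}=\{Y\ge\Lambda/2\}$. All sites in $Y$ lie in the $i$th slab, since $Jm'=o(m)$. Under $\PP$,
\begin{equation}\label{null}
\frac{\EE Y^2}{\Lambda^2}=\frac{|\mathcal B|R_*^J}{\Lambda^2}\le\frac{C\log^2m}{\beta^2(\beta^2R_*)^J}\to0.
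\end{equation}
This proves the first claim.

\emph{The planted mean.} Now take $u=u_i$ and condition on $\mathcal F_i$, with $o_i\le m/4$. The earlier pieces do not meet the sites in $Y$. By~\eqref{mom} and Bernstein's inequality, the next $m$ pieces have the following properties with probability $1-o(1)$.
\begin{itemize}
\item[(a)] Each has length at most $\log m$. In particular, each level contains at most $\log m$ of their sites.
\item[(b)] $S_{\tau_i+j}\in\mathcal B$ for $m/4\le j\le m/2$.
\item[(c)] Over any $(J+1)m'$ consecutive pieces, $S^\perp$ varies by at most $\sqrt{m'}\log^2m$.
\end{itemize}
Let $V_j$ be the sum of $\prod_lF(x_l-x_{l-1})$ over all chains $x_0=S_{\tau_i+j},x_1,\dots,x_J$ of starting points of unit pieces. Then $\bE V_j=(1-o(1))R_*^J$ and $0\le V_j\le(C\log m)^J$. Moreover, $V_j$ depends only on the $Jm'+1$ pieces after $x_0$. So the sum of $V_j$ over $m/4\le j\le m/2$ has variance at most $mm'm^{o(1)}=o(m^2)$. It therefore exceeds $mR_*^J/8$ with probability $1-o(1)$.

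Fix a path with all these properties. Every term of $Y$ has a non-negative conditional mean, so the conditional mean of $Y$ is at least $\Lambda$. It remains to show that the conditional variance is $o(\Lambda^2)$.

\emph{The planted variance.} The terms with no site on the path have total variance at most $|\mathcal B|R_*^J$, which is $o(\Lambda^2)$ by~\eqref{null}. Group the other terms according to the level of $x_0$, using intervals of length $m'$. There are at most $m/m'$ groups, and groups more than $J+1$ apart are independent. We claim that the sum $Y'$ of each group has second moment at most $m'^2m^{o(1)}$. This gives a variance of at most $mm'm^{o(1)}$, which is $o(\Lambda^2)$ because $\Lambda\ge m^{1-o(1)}$.

To prove the claim, condition also on the values of $\eta$ on the path, which are at most $\log m$ in modulus. Then $Y'$ is a multilinear polynomial in the remaining variables, and its second moment is the sum of its squared coefficients. By (c), all sites that occur in $Y'$ lie in a set of size $m'^2m^{o(1)}$. By (a), summing a factor $F$ over the position of one of its endpoints on the path gives at most $C\log^2m$. So the constant term of $Y'$ is at most $m'm^{o(1)}$ in modulus.

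Consider the coefficient of $\eta(x_1')\cdots\eta(x_r')$, where $r\ge1$ and the level increments are $s_l=L(x'_{l+1}-x'_l)\ge1$. There are at most $2^{J+1}$ ways to place these sites in the chain. Between $x_l'$ and $x_{l+1}'$ some factor $F$ spans at least $s_l/J$ levels, and so is at most $CJ/s_l$. We use the other factors to sum over the sites on the path. This bounds the coefficient by $m^{o(1)}\prod_ls_l^{-1}$. The coefficient vanishes unless $s_l\le Jm'$ and $|(x'_{l+1}-x'_l)^\perp|\le J\sqrt{s_l}\log m$ for all $l$. Hence the squared coefficients sum to at most
\[
m'^2m^{o(1)}\Big(\sum_{s\le Jm'}\frac{CJ^2s\log^2m}{s^2}\Big)^J=m'^2m^{o(1)}.
\]
This proves the claim, and the lemma for $d=3$.

For $d=2$ we take $J=0$, so that $Y=\sum_{x\in\mathcal B}\eta(x)$ and $\Lambda=\beta m/8$. Since $m\beta^4\ge m^c$, we have
\[
\EE Y^2=|\mathcal B|\le Cm^{3/2}\log m=o(\Lambda^2).
\]
With probability $1-o(1)$, (a) and (b) hold and at least $m/8$ unit pieces start in $\mathcal B$. Given such a path, $Y$ has mean at least $\Lambda$. Its variance is at most $|\mathcal B|+C\beta^{-2}m\log m=o(\Lambda^2)$.
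\end{proof}

\begin{prop}\label{p_up}
With probability tending to one, $\log W\le-n/(2m)$.
\end{prop}

\begin{proof}
Let $G_s=\sum_{L(x)=s}\lambda^se^{h\cdot x}g^\br(x)$. Then $\EE G_s\le1$, and $\EE[G_s;\mathcal D^c]\le\tilde\PP(\mathcal D^c)$ for every event $\mathcal D$ that depends only on the potential below level $s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{frac}
\EE G_s^{1/2}\le\PP(\mathcal D)^{1/2}+\tilde\PP(\mathcal D^c)^{1/2}.
\end{equation}
Let $k=\lfloor s/m\rfloor\ge1$, and let $K$ be a large constant. Let $\mathcal D$ be the event that there is a sequence $u_0'=0,u_1',\dots,u_{k-1}'$ in $\Z^d$ with $\sum_i|u_{i+1}'-u_i'|\le Kk$, such that $A_{i,u_i'}$ holds for at least $k/2$ indices $i$. There are at most $C_K^k$ such sequences, and the slabs are independent under $\PP$. By Lemma~\ref{l_test},
\[
\PP(\mathcal D)\le C_K^k\,2^k\,o(1)^{k/2}\le e^{-k}.
\]

Under $\tilde\PP$ we try the sequence $(u_i)$. It can fail in three ways, and each has probability at most $e^{-k}$.

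First, we may have $\sum_i|u_{i+1}-u_i|>Kk$. Since $\tau_{i+1}-\tau_i\le m$, Doob's inequality and~\eqref{mom} show that $e^{|u_{i+1}-u_i|}$ has conditional mean at most $C$ given $\mathcal F_i$. So the probability is at most $(Ce^{-K})^k$, which fixes $K$.

Second, we may have $o_i>m/4$ for at least $k/4$ indices $i$. In that case, among the first $km$ pieces, those that gain more than $m/4$ levels gain at least $km/16$ levels in total. By~\eqref{qb} and the exponential Chebyshev inequality, the probability is at most $e^{-km/16}(1+e^{-m/4})^{km}$.

Third, there may be at least $k/4$ indices $i$ for which $o_i\le m/4$ but $A_{i,u_i}$ fails. The event $A_{i,u_i}$ belongs to $\mathcal F_{i+1}$, so Lemma~\ref{l_test} bounds the probability by $2^ko(1)^{k/4}$.

Thus~\eqref{frac} gives $\EE G_s^{1/2}\le Ce^{-s/(2m)}$, and this bound is trivial for $s<m$. Now decompose $g(z)$ according to the initial and final segments of the path, as in Lemma~\ref{l_oz}. Bound the weights of these segments by~\eqref{qb}, and the bridges between them by a translate of $G_s$. Since the square root is subadditive,
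\[
\EE\big(\lambda^ne^{h\cdot z}g(z)\big)^{1/2}\le Ce^{-n/(2m)}\Big(\sum_{j\ge0}(C/\lambda)^j\Big)^2+(C/\lambda)^n.
\]
By Lemma~\ref{l_oz}, $\EE W^{1/2}\le Cn\,e^{-n/(2m)}$. Since $n/m\ge n^c$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
In both cases $n_c=t^{o(1)}$ on $\mathcal W_t$, so Propositions~\ref{p_low} and~\ref{p_up} apply for every small $\e$. By Proposition~\ref{p_transfer}(1) they also hold for $W_t$, up to an additive error of one. In particular, $e^{-|Z_t|/4}\le W_t\le1$ with probability tending to one on $\mathcal E_t$. Proposition~\ref{p_red} then gives
\[
\log W_t-1\le\chi_t\le\tfrac12\log W_t+1.
\]
Since $\e$ is arbitrary, Proposition~\ref{p_events} yields
\begin{equation}\label{strong}
\chi_t=-|Z_t|/n_c^{1+o(1)}
\end{equation}
in probability, with $n_c$ evaluated at $(\lambda_t,Z_t)$. This is the assertion.
\end{proof}

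\begin{proof}[Proof of Theorem~\ref{t2}]
By~\eqref{crit}, uniformly on $\mathcal W_t$,
\[
\beta^2R_n\sim\Theta(z)\qquad\text{and}\qquad\log n_c\sim\frac{\log t}{\Theta(z)}.
\]
The function $\Theta$ is homogeneous of degree zero, $Z_t/r_t\Rightarrow X$, and $\Theta(X)\ne1$ almost surely. It therefore suffices to consider the events $\Theta(Z_t)\le1-\e_1$ and $\Theta(Z_t)\ge1+\e_1$ for small $\e_1>0$.

On the first event, Propositions~\ref{p_weak}(2) and~\ref{p_transfer}(2) show that $(Z_t/r_t,W_t)$ has the same limit as claimed for $(Z_t/r_t,e^{\chi_t})$. By Proposition~\ref{p_red}, $e^{\chi_t}-W_t\to0$ in probability there. The limit is positive, so $\chi_t$ converges and the third coordinate tends to zero.

On the second event, $n\ge n_c^{1+\e_1/2}$. The proof of~\eqref{strong} applies unchanged and gives $\chi_t=-t^{1-1/\Theta(Z_t)+o(1)}$.
\end{proof}

\section{Appendix}

Here we locate the peak and describe the potential as seen from it. By~\eqref{schur}, $\PP(\lambda_t(z)>\lambda)=\EE e^{-\Phi(\lambda-\Sigma_z(\lambda))}$ for $\lambda\in I_t$. Given the potential at the other sites, $\lambda_t(z)$ has on $I_t$ the density
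\begin{equation}\label{dens}
\big(1-\Sigma_z'(\lambda)\big)\Phi'\big(\lambda-\Sigma_z(\lambda)\big)e^{-\Phi(\lambda-\Sigma_z(\lambda))}=(1+o(1))\Phi'(\lambda)e^{-\Phi(\lambda-\Sigma_z(\lambda))}.
\end{equation}
So the hazard rate of $\lambda_t(z)$ is $(1+o(1))\Phi'(\lambda)$ on $I_t$. We also have
\begin{equation}\label{osc}
0\le\Phi(\lambda)-\Phi(\lambda-\Sigma_z(\lambda))\le C\Phi'(a_t)/a_t=o(\log t).
\end{equation}
It follows that $\hat a_t\sim a_t$ and, locally uniformly in $s\in\R$,
\begin{equation}\label{gumbel}
r_t^d\,\PP(\lambda_t(0)>\hat a_t+sd_t)\to e^{-s}.
\end{equation}
The left-hand side is at most $e^{-cs}$ when $s\ge0$ and $\hat a_t+sd_t\le2a_t$.

Let $\PP_{z,\lambda}$, with expectation $\EE_{z,\lambda}$, be the law of the potential given $\lambda_t(z)=\lambda$. By~\eqref{dens} and~\eqref{osc}, its restriction to the sites other than $z$ has density at most $t^{o(1)}$ with respect to $\PP$. This density depends only on the ball of radius $\log t$ around $z$. Let $\mathcal C_z$ be the event that $Z_t=z$. For a bounded function $H$ that vanishes unless $(\lambda,z)\in\mathcal W_t$,
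\begin{equation}\label{palm}
\EE H(\lambda_t,Z_t,\xi)=\sum_z\int\EE_{z,\lambda}\big[H(\lambda,z,\xi);\,\mathcal C_z\big]\,\PP(\lambda_t(z)\in d\lambda).
\end{equation}
By~\eqref{gumbel}, the measure on $\mathcal W_t$ that appears on the right has total mass at most $C$.

\begin{prop}\label{p_events}
We have $Z_t/r_t\Rightarrow X$, where $X$ has density $2^{-d}e^{-|x|}$, and
\[
\lim_{\delta\downarrow0}\ \liminf_{t\to\infty}\PP(\mathcal E_t)=1.
\]
\end{prop}

\begin{proof}
Since $\Phi(\frac32a_s)\sim(\frac32)^\gamma d\log s$, a union bound over dyadic scales gives the first part of (E2). The expected number of pairs violating its second part is $t^{d+0.7d-1.8d+o(1)}\to0$.

Consider the points $\big(z/r_t,(\lambda_t(z)-\hat a_t)/d_t\big)$. The variable $\lambda_t(z)$ is independent of the family of those at distance more than $2\log t$. It can exceed $a_t^-$ only if $z$ is high. The expected number of pairs of high sites within distance $2\log t$ of each other in $\{|x|\le2ta_t\}$ tends to zero. So both error terms in the Poisson approximation of~\cite[Theorem~1]{agg} vanish. By~\eqref{gumbel}, the points converge on compact sets to a Poisson process with intensity $dx\otimes e^{-s}ds$.

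Fix $K$. By the bound following~\eqref{gumbel} and by (E2), all points with $|z|\le ta_t$ and $s-|x|/2\ge-K$ lie in a fixed compact set, with probability arbitrarily close to one. In these coordinates,
\[
\frac{\Psi_t(z)-\hat a_t}{d_t}=s-|x|.
\]
Under the map $(x,s)\mapsto(x,s-|x|)$ the limiting intensity becomes $e^{-|x|}dx\otimes e^{-s}ds$. So the maximiser converges to $X$, and the gap between the two largest values converges to a positive random variable. This gives (E1). It also gives (E3), because $\sqrt{\log a_t}=o(\log a_t)$.

For (E4) we use~\eqref{palm} and the bound $t^{o(1)}$ on the density. The expected number of high sites in $T_{2t^{0.7}}(z)\setminus\{z\}$ is $t^{1+0.7(d-1)-0.9d+o(1)}$, which tends to zero for $d\ge2$. Finally, Lemma~\ref{l_oz} gives $\EE W^\out(\lambda,z)\le\exp\{-t^{0.4-o(1)}\}$, and Markov's inequality applies.
\end{proof}

\begin{prop}\label{p_transfer}
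Let $f_t$ be measurable functions with values in $[0,1]$ that vanish outside $\mathcal W_t$.
\begin{itemize}
\item[(1)] Let $J_t(\lambda,z)$ be intervals such that $\PP\big(\log W(\lambda,z)\in J_t(\lambda,z)\big)\to1$ uniformly on $\{f_t>0\}$. Then
\[
\EE\big[f_t(\lambda_t,Z_t);\ \operatorname{dist}\big(\log W_t,J_t(\lambda_t,Z_t)\big)>1\big]\to0.
\]
\item[(2)] Let $\psi$ be bounded and Lipschitz on $[0,\infty)$, and put $\bar\psi_t(\lambda,z)=\EE\psi(W(\lambda,z))$. Then
\[
\EE\big[f_t(\lambda_t,Z_t)\big(\psi(W_t)-\bar\psi_t(\lambda_t,Z_t)\big)\big]\to0.
\]
\end{itemize}
\end{prop}

\begin{proof}
We first couple $\PP_{z,\lambda}$ and $\PP$ so that the ratio of the two values of $W(\lambda,z)$ tends to one in probability, uniformly on $\mathcal W_t$. Fix an integer $k>\gamma$, and let $B$ be the ball of radius $k$ around $z$. The excursions that leave $B$ contribute $O(a_t^{-2k})$ to $\Sigma_z$, and $\Phi'(a_t)a_t^{-2k}\to0$. So by~\eqref{dens}, the law of the sites other than $z$ under $\PP_{z,\lambda}$ is within $o(1)$, in total variation, of a law $\PP'$ with the following property. Its density with respect to $\PP$ is at most $t^{o(1)}$, and is an increasing function of the values of $\bar\xi$ in $B\setminus\{z\}$.

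For $x\in B\setminus\{z\}$ and $\e>0$, the bound on the density gives $\PP'(\bar\xi(x)>\e a_t)\le t^{o(1)-d\e^\gamma}$. Harris' inequality gives $\PP'(\bar\xi(x)<-\e a_t)\le\PP(\xi(x)<-\e a_t)$. Thus $\bar\xi=o(a_t)$ on $B\setminus\{z\}$ in probability, under both $\PP'$ and $\PP$. Couple these two laws so that they agree outside $B$.

Cut each path in $g_\lambda(z)$ at its first site $x$ in $B$. The weight of the first part is the same in both potentials. By~\eqref{long}, the sum over the second part equals $(1+o(1))N(z-x)\lambda^{-k}$ in both, because the shortest paths from $x$ to $z$ stay in $B$. So the coupling has the required property, and (1) follows from~\eqref{palm}.

For (2), note that only high sites can compete with $z$ when $(\lambda,z)\in\mathcal W_t$. Let $\mathcal C'$ be the event that $\Psi_t(x)<\lambda-|z|t^{-1}\log a_t$ for all $x$ with $|x|\le ta_t$ at distance more than $\log t$ from $T_{t^{0.7}}(z)$. The estimates used for (E4) show that, under $\PP_{z,\lambda}$, the events $\mathcal C_z$ and $\mathcal C'$ differ with probability $o(1)$ and $W^\out\to0$. The variable $W-W^\out$ depends only on the potential in $T_{t^{0.7}}(z)$, while $\mathcal C'$ depends only on the potential outside this set. They are therefore independent under $\PP_{z,\lambda}$. Together with the coupling, this gives
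\[
\EE_{z,\lambda}\big[\psi(W(\lambda,z));\,\mathcal C_z\big]=\bar\psi_t(\lambda,z)\,\PP_{z,\lambda}(\mathcal C_z)+o(1)
\]
uniformly on $\mathcal W_t$. Substituting this into~\eqref{palm} proves (2).
\end{proof}

\end{document}
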